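\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\qbin[2]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{q}}
\newcommand\inv{\operatorname{inv}}
\newcommand\er{\operatorname{er}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\step[1]{\vskip.1in\noindent{\sf #1}}

\begin{document}
\title{Shortest expansions of the negative $q$-binomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least number of terms $q^a(q-1)^p$ needed to expand the negative
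$q$-binomial is determined, with exponentially small relative error, when
$k/n$ stays away from $0$ and $1$. The resulting expansions are exponentially
shorter than those of Fu, Reiner, Stanton and Thiem and of Ehrenborg and
Readdy. The latter is shown to be optimal among Boolean decompositions.
\end{abstract}

\maketitle

\section{The $q$-binomial and its expansions}

For $0\le k\le n$, let $\Omega_{n,k}$ be the set of words with $k$ ones and
$n-k$ zeroes, and let $\inv(\omega)$ count the pairs in which a one precedes
a zero. The $q$-binomial and the negative $q$-binomial are
$$
\qbin{n}{k}=\prod_{j=1}^k\frac{1-q^{n-k+j}}{1-q^j}
=\sum_{\omega\in\Omega_{n,k}}q^{\inv(\omega)},
\qquad
\qbin{n}{k}':=(-1)^{k(n-k)}\left[\begin{matrix}n\\k\end{matrix}\right]_{-q}.
$$
Fu, Reiner, Stanton and Thiem \cite[Theorem 1, Corollary 2]{FRST} found a
subset $\mathcal S=\Omega'_{n,k}$ of $\Omega_{n,k}$, and statistics
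$a,p:\mathcal S\to\NN=\{0,1,\ldots\}$ with $a+p=\inv$, such that
\begin{align}
\label{minus}
\qbin{n}{k}'&=\sum_{\omega\in\mathcal S}q^{a(\omega)}(q-1)^{p(\omega)},\\
\label{plus}
\qbin{n}{k}&=\sum_{\omega\in\mathcal S}q^{a(\omega)}(q+1)^{p(\omega)}.
\end{align}
Cai and Readdy \cite{CR} proposed a general search for compact expansions
like \eqref{plus}. The shortest one previously known for the $q$-binomial is
due to Ehrenborg and Readdy \cite{ER}. Its number of terms $\er(n,k)$ is at
most $|\Omega'_{n,k}|$, and is given by
$$
\sum_k\er(n,k)u^k=(1+u+u^2)^{\lfloor n/2\rfloor}(1+u)^{n-2\lfloor n/2\rfloor}.
$$
Their expansion satisfies \eqref{plus}, but in general not \eqref{minus}.
They ask in \cite[\S 4]{ER} for the smallest possible index set, and state
their belief that it is theirs.

Section~\ref{main-section} gives the asymptotically smallest size of an index
set for \eqref{minus} (Theorem~\ref{mainth}), and deduces that $\er(n,k)$ is
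exponentially far from minimal for \eqref{plus} (Corollary~\ref{maincor}).
Sections~\ref{lift-section} and \ref{cut-section} reduce the theorem to an
approximation result, which Section~\ref{short-section} proves using estimates
from Section~\ref{circle-section}. Section~\ref{remarks-section} answers a
second question from \cite{ER}, on Boolean decompositions, and lists what
remains open.

\section{The shortest expansion}
\label{main-section}

Define
$$
M(n,k):=
\begin{cases}
\dbinom{\lfloor n/2\rfloor}{\lfloor k/2\rfloor}&\text{if $k(n-k)$ is even,}\\[12pt]
\dfrac n2\dbinom{n/2-1}{(k-1)/2}&\text{if $k(n-k)$ is odd.}
\end{cases}
$$
By the product formula, $M(n,k)$ is the value of the $q$-binomial at $q=-1$
in the first case. In the second case the $q$-binomial vanishes there, and
$M(n,k)$ is its derivative.

\begin{theorem}
\label{mainth}
\begin{enumerate}
\item[(i)] For $0\le k\le n$, every expansion of the form \eqref{minus}, over
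any index set and with any exponents in $\NN$, has at least $M(n,k)$ terms.
\item[(ii)] For each $\alpha>0$ there is a $\gamma>0$ such that the following
holds for all large $n$ and all $\alpha n\le k\le(1-\alpha)n$. There are a
subset $\mathcal S\subset\Omega_{n,k}$ and statistics $a,p:\mathcal S\to\NN$
with $a+p=\inv$ which satisfy both \eqref{minus} and \eqref{plus}, with
$$
|\mathcal S|\le(1+e^{-\gamma n})\,M(n,k).
$$
\end{enumerate}
\end{theorem}

For example, when $k=\lfloor n/2\rfloor$ the expansions compare as follows,
the first rate being computed from the generating function in
\cite[\S 6]{FRST}.
$$
\begin{tabular}{|l|c|c|}\hline
expansion & satisfies & $\lim|\mathcal S|^{1/n}$\\ \hline\hline
Fu--Reiner--Stanton--Thiem & \eqref{minus}, \eqref{plus} & $1.80\ldots$\\ \hline
Ehrenborg--Readdy & \eqref{plus} & $3^{1/2}=1.73\ldots$\\ \hline
Theorem~\ref{mainth} & \eqref{minus}, \eqref{plus} & $2^{1/2}=1.41\ldots$\\ \hline
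\end{tabular}
$$
Savings occur already in small cases. One has $|\Omega'_{6,2}|=9$ and
$\er(5,2)=5$, whereas
$$
\begin{aligned}
\qbin62'&=q^7(q-1)+q^6+q^4(q-1)^2+q^4+q^2(q-1)^2+q(q-1)+1,\\
\qbin52&=1+q(q+1)^2+q^3(q+1)^2+q^6.
\end{aligned}
$$

\begin{proof}[Proof of Theorem~\ref{mainth}(i)]
Set $q=1$ in \eqref{minus}. If $k(n-k)$ is even, exactly $M(n,k)$ terms have
$p=0$. If it is odd, no term has $p=0$, and differentiating at $q=1$ shows
that exactly $M(n,k)$ terms have $p=1$.
\end{proof}

Assertion (ii) is proved in Section~\ref{cut-section}. It has this consequence
for the question of Ehrenborg and Readdy.

\begin{corollary}
\label{maincor}
Let $\mu(n,k)$ be the least number of terms in any expansion of the form
\eqref{plus}. In the range of Theorem~\ref{mainth}(ii), the ratio
$\mu(n,k)/M(n,k)$ lies in $[1,1+e^{-\gamma n}]$ if $k(n-k)$ is even, and in
$[n^{-2},1+e^{-\gamma n}]$ if it is odd. In both cases $\mu(n,k)/\er(n,k)$
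is exponentially small in $n$.
\end{corollary}

\begin{proof}
At $q=-1$, each term of \eqref{plus} has modulus at most $1$ and derivative
of modulus at most $n^2$. This gives the lower bounds. For the last assertion
take $s=\sigma n+O(1)$ with $s\equiv k\bmod 2$. By Stirling's formula,
$$
\er(n,k)\ge\binom{\lfloor n/2\rfloor}{s}\binom{\lfloor n/2\rfloor-s}{(k-s)/2}
\ge M(n,k)\,e^{(\sigma\log(1/\sigma)-O_\alpha(\sigma))n-O(\log n)},
$$
and it suffices to fix a small $\sigma>0$.
\end{proof}

\section{Lifts and blocks}
\label{lift-section}

From now on put $x:=q^2$, $y:=1+q$, $m:=n-k$ and $D:=km$. By symmetry we may
assume $\alpha n\le k\le m$. Write
$$
B_{a,b}:=\qbin{a+b}{a},\qquad
\hat B_{a,b}:=\begin{cases}B_{a,b}&\text{if $ab$ is even,}\\
B_{a,b}/y&\text{if $ab$ is odd,}\end{cases}
$$
so that $\hat B_{a,b}(-1)=M(a+b,a)>0$.

\begin{definition}
The {\it length} of $G\in\NN[X,Y]$ is $|G|:=G(1,1)$. Call $G$ a {\it lift} of
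the polynomial $G(x,y)\in\NN[q]$. For $R=\sum_tR_tq^t\in\RR[q]$, let
$$
R^\flat:=\sum_cX^c\big((R_{2c}-R_{2c+1})+R_{2c+1}Y\big).
$$
This is the unique polynomial of degree at most $1$ in $Y$ with
$R^\flat(x,y)=R$.
\end{definition}

To prove Theorem~\ref{mainth}(ii) it is enough to find a lift $F$ of
$\hat B_{k,m}$ with
\begin{equation}
\label{goal}
|F|\le(1+e^{-\gamma n})M(n,k).
\end{equation}
Indeed, $B_{k,m}$ is then a sum of $|F|$ terms $q^{2c}(1+q)^p$. It is
palindromic, so it is also the sum of the reversed terms $q^a(1+q)^p$, where
$a=D-2c-p\ge0$. This is \eqref{plus}, and since $a+p\equiv D\bmod 2$, the
substitution $q\mapsto-q$ gives \eqref{minus}. The number of terms with
$a+p=t$ is at most the coefficient of $q^t$ in $B_{k,m}$, so these terms can
be labelled by distinct words with $t$ inversions.

We will build $F$ from lifts of smaller polynomials. Fix
$$
\eta:=\alpha^2/1000,\qquad \kappa:=\eta^3/10,\qquad h:=2\lceil\eta n/2\rceil,
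$$
and put $f_j:=q^{j(j+1)}B_{j,m-1-j}B_{k-j,j+1}$ for $0\le j\le\min(k,m-1)$.

\begin{definition}
A {\it block} is a product of at most three polynomials
$\hat B_{a_\nu,b_\nu}$ with $\sum_\nu(a_\nu+b_\nu)=n$. When $n$ is odd, a
{\it twin} is a polynomial
$$
q^{-j(j-1)}(f_{j-1}+f_j)\qquad\text{with $h<j\le k-h$ and $j\equiv k\bmod 2$.}
$$
The {\it core} of a block or twin $g$ of degree $d$ is the interval
$[\kappa n^2,d-\kappa n^2]$. A polynomial $G\in\NN[X,Y]$ attached to $g$ has
{\it reserve} $K$ if its coefficients of $X^c$ and $X^cY$ are at least $K$
whenever $2c$ lies in the core.
\end{definition}

Reserves will be used to absorb small errors of either sign. The first of
our two constructions is exact but long. It is a generating function form of
the pairing in \cite{FRST}.

\begin{proposition}
\label{long}
There is a $\sigma=\sigma(\alpha)>0$ such that, for large $n$, every block $g$
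has a lift of length at most $g(1)$ with reserve $e^{\sigma n}$.
\end{proposition}

\begin{proof}
Let $a':=\lceil a/2\rceil$. Pairing consecutive factors in
$\sum_bB_{a,b}u^b=\prod_{v=0}^a(1-q^vu)^{-1}$ (see \cite[Chapter 3]{A}) turns
the product into
\begin{equation}
\label{pairing}
\prod_{v=0}^{a'-1}\frac1{1-x^{2v+1}u^2}\cdot
\prod_{v=0}^{a'-1}\Big(1+\frac{yx^vu}{1-x^vu}\Big),
\end{equation}
with one more factor $(1-x^{a'}u)^{-1}$ if $a$ is even. Replacing $x,y$ by
$X,Y$ gives a lift of $B_{a,b}$. It is divisible by $Y$ when $ab$ is odd, so
we obtain a lift of $\hat B_{a,b}$. Multiplying these gives a lift $G$ of $g$,
and $|G|\le G(1,2)=g(1)$.

For the reserve we need a bound on $q$-binomials. Suppose $a+b\le n$ and
$t\le ab/2$, and let $l:=\lfloor t/n\rfloor$, so that $l\le\min(a,b)$ and
$l^2\le t$. The coefficients of $B_{a,b}$ are symmetric and unimodal
\cite{Syl}. Hence its coefficient of $q^t$ is at least every coefficient of
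$B_{l,l}$, and so at least $2^l/(l^2+1)$.

The first product in the lift of \eqref{pairing} is
$\sum_sX^sB_{a'-1,s}(X^2)u^{2s}$. If $a\ge3$, the product of the other factors
contains, for each $t\ge2$, the monomials $Yu^t$ and $XY^2u^t$, and also
$X^{a't}u^t$ if $a$ is even. For $b\ge5$, use the two values $t\in[2,5]$ with
$t\equiv b\bmod 2$. We find that for $p=0,1$ the coefficient of $Y^p$ in the
lift of $\hat B_{a,b}$ dominates a polynomial $X^{c_0}B_{a'-1,s}(X^2)$, where
$s=b/2+O(1)$, and $c_0=O(n)$ may be given either parity. So for fixed
$\kappa'>0$ the coefficient of $X^cY^p$ is exponentially large, uniformly for
$\kappa'n^2\le2c\le ab-\kappa'n^2$.

Now let $2c$ lie in the core of $g$. At most two factors of $g$ have degree
below $\kappa n^2/4$. Choose from the lift of each a monomial free of $Y$,
which exists since $\hat B_{a,b}(-1)>0$. Share what is left of $2c$ among the
other factors in proportion to their degrees, rounding to even integers. The
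constant of proportionality lies in $[\kappa/2,1-\kappa/2]$, so the previous
paragraph applies to each share with $\kappa'=\kappa^2/9$.
\end{proof}

The second construction is short but only approximate. Its proof is deferred
to Section~\ref{short-section}.

\begin{proposition}
\label{short}
Fix $0<\delta<\kappa/100$. For large $n$, every block or twin $g$ of degree
$d\ge2\kappa n^2$ satisfies $g(-1)\le e^{\delta n}g(1)^{1/2}$, and can be
written $g=G(x,y)+R$ with $G\in\NN[X,Y]$ and $R\in\ZZ[q]$, where
\begin{enumerate}
\item[(i)] $|G|\le(1+2e^{-\delta n})\,g(-1)$,
\item[(ii)] $G$ has reserve $e^{\kappa n/3}$,
\item[(iii)] $\deg R\le d$ and $|R_t|\le e^{14\delta n}$ for all $t$.
\end{enumerate}
\end{proposition}

\section{Cutting the $q$-binomial into pieces}
\label{cut-section}

Applying Proposition~\ref{short} to $\hat B_{k,m}$ itself would leave errors
in the lowest and highest degrees, where there is no reserve. We therefore cut
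it so that only pieces with small coefficients reach those degrees.

Cutting a word after $n_1$ letters gives the $q$-Vandermonde identity
\begin{equation}
\label{vandermonde}
B_{a,b}=\sum_{a_1+b_1=n_1}q^{a_1b_2}B_{a_1,b_1}B_{a_2,b_2},
\qquad a_2:=a-a_1,\quad b_2:=b-b_1.
\end{equation}
The exponents in a summand run from $a_1b_2$ to $ab-a_2b_1$. We always take
$b-n_1=b_2-a_1$ odd. Then $a_1b_2$ is even, and at most one of $a_1b_1$,
$a_2b_2$ is odd. The summand thus vanishes at $q=-1$ to order $0$ or $1$,
according to the parity of $a_1b_1+a_2b_2\equiv ab+a_2b_1$. Also $a_2b_1$ is
even if $ab$ is odd. So each summand vanishes to at least the order of
$B_{a,b}$, with equality exactly when $a_2b_1$ is even.

\begin{proof}[Proof of Theorem~\ref{mainth}(ii)]
Taking $n_1=m-1$ in \eqref{vandermonde} gives the Durfee rectangle expansion
$B_{k,m}=\sum_jf_j$. Modify it in two ways.
\begin{enumerate}
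\item[$\bullet$] If $n$ is odd, merge $f_{j-1}$ and $f_j$ whenever they form a
twin.
\item[$\bullet$] If $j>k-h$, split $f_j$ by applying \eqref{vandermonde} to its
factor $B_{j,m-1-j}$, using whichever $n_1\in\{j-1,j\}$ has the required
parity. In this second cut, $a_2\in\{b_1,b_1+1\}$.
\end{enumerate}
After division by $y$ if $D$ is odd, this writes $\hat B_{k,m}$ as a sum of at
most $n^2$ {\it pieces} $q^sy^\rho g$, where $s$ is even, $0\le\rho\le2$, and
$g$ is a block or twin, of degree $d$ say. Call a piece {\it regular} if
$\rho=0$. Setting $q=-1$ gives
\begin{equation}
\label{regular-sum}
\sum_{\text{regular pieces}}g(-1)=M(n,k)=:M.
\end{equation}
In the first cut $a_2b_1=(k-j)(m-1-j)$, which is even if $n$ is even or
$j\equiv k\bmod 2$. Hence every $f_j$ with $h<j\le k-h$ belongs to a regular
piece.

Call a piece {\it heavy} if $g$ is a twin or $d\ge2hn$, and {\it light}
otherwise. Heavy pieces have $d\ge h^2\ge2\kappa n^2$.

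\step{Step 1. The exponents in a heavy piece lie in $[h^2,D-h(h-1)]$.}

This holds for $f_j$ when $h\le j\le k-h$, and hence for twins. An unmerged
$f_j$ with $j\le h$ has $d\le(h+1)n$ and is light. A piece from the second cut
has lowest exponent at least $j^2\ge h^2$. If $b_1\ge h$, its highest exponent
is at most $D-h^2$. If $b_1<h$, it is light, since
$d\le a_1b_1+a_2b_2+(k-j)(j+1)\le hn$.

\step{Step 2. The shifted cores $[s+\kappa n^2,s+d-\kappa n^2]$ of the regular
pieces cover $[h(h-1),D-h(h-1)]$.}

We use two families of regular pieces, and ignore errors $O(n)$ in endpoints.
For $j\equiv k\bmod 2$ and $h/2\le j\le k-h$, the piece containing $f_j$ has
$$
[s,s+d]=[\,j^2,\ D-(k-j)(m-j)\,],\qquad d=j(n-2j)\ge h^2.
$$
For even $l$ with $h^2/(2n)\le l<h$, the piece of $f_{k-l}$ with $b_1=0$ has
$$
[s,s+d]=[\,D-lm,\ D-l(m-k+l)\,],\qquad d=l(k-l)\ge h^3/(2n).
$$
In each family $d\ge5\kappa n^2$, and the endpoints move by $O(n)$ from one
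member to the next, so consecutive shifted cores overlap. The families
therefore cover
$$
[\,h^2/4+\kappa n^2,\ D-h(m-k+h)-\kappa n^2\,]
\ \text{ and }\
[\,D-hm+\kappa n^2,\ D-h^2/2-\kappa n^2\,].
$$
As $\kappa n^2\le h^2/10$ and $h(k-h)\ge h^2$, these two intervals meet, and
their union contains the required one.

\step{Step 3. The lift.}

Fix $0<\delta<\min(\sigma,\kappa)/100$. Write $g=G(x,y)+R$ using
Proposition~\ref{short} for heavy pieces, and using Proposition~\ref{long},
with $R=0$, for light ones. Summing over all pieces, put
$$
F:=\sum X^{s/2}Y^\rho G+\Big(\sum q^sy^\rho R\Big)^\flat\in\ZZ[X,Y].
$$
Then $F(x,y)=\hat B_{k,m}$. By Step 1, the second summand involves only
monomials $X^c$ and $X^cY$ with $h(h-1)\le2c\le D-h(h-1)$. Its coefficients
have modulus at most $8n^2e^{14\delta n}$. By Step 2, the same monomials have
coefficients at least $\min(e^{\sigma n},e^{\kappa n/3})$ in the first summand.
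Hence $F\in\NN[X,Y]$ for large $n$.

\step{Step 4. Its length.}

We have $M\ge2^{\lfloor k/2\rfloor}\ge e^{\alpha n/3}$, and
$M\ge n^{-O(1)}\binom nk^{1/2}$ by Stirling's formula. There are four
contributions to $|F|$.
\begin{enumerate}
\item[$\bullet$] The regular heavy pieces give at most $(1+2e^{-\delta n})M$,
by \eqref{regular-sum}.
\item[$\bullet$] An irregular heavy piece comes from some $f_j$ with $j>k-h$.
Now $f_j(1)/\binom nk$ is the probability that a random word has $k-j<h$ ones
among its last $k+1$ letters, where the mean is at least $\alpha^2n$.
Hoeffding's inequality for sampling without replacement \cite{H} bounds the
probability of falling $\lambda$ below the mean by $e^{-2\lambda^2/(k+1)}$.
Thus $g(1)\le e^{-\alpha^4n/2}\binom nk$, and Proposition~\ref{short} gives
$|G|\le n^{O(1)}e^{(\delta-\alpha^4/4)n}M$.
\item[$\bullet$] Since
$\binom{a+b}a=\sum_j\binom aj\binom bj\le e^{2\sqrt{ab}}$, a light piece has
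$|G|\le g(1)\le e^{2\sqrt{3(d+3)}}\le e^{5\sqrt{hn}}\le e^{\alpha n/6}$.
\item[$\bullet$] The second summand of $F$ gives at most
$n^{O(1)}e^{14\delta n}$.
\end{enumerate}
So \eqref{goal} holds with $\gamma=\delta/2$.
\end{proof}

\section{Short lifts}
\label{short-section}

If Proposition~\ref{short} failed, it would fail along a sequence $g=g_n$,
consisting only of blocks or only of twins, for which the limits
$a_\nu/n\to\alpha_\nu$ and $b_\nu/n\to\beta_\nu$ exist. For a twin,
$(a_\nu,b_\nu)$ are the indices of the two factors of $f_j$. We fix such a
sequence in this section and the next, and show that the proposition holds
for its late terms. Note that
$$
d/n^2\to\Delta:=\sum_\nu\alpha_\nu\beta_\nu\ge2\kappa,
$$
and that $g$ has nonnegative coefficients, with sum at most $2^n$.

Write $u\lesssim v$ for $|u|\le ve^{o(n)}$, and $u\approx v$ for
$u=ve^{o(n)}$, uniformly in all indices. Here $o(n)$ is real, so $u\approx v$
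asserts in particular that $u$ is positive. The following estimates are
proved in Section~\ref{circle-section}. In the integrals, $q=e^{i\theta}$.

\begin{proposition}
\label{estimates}
There is a continuous function $H$ on $\RR$, zero outside $(0,\Delta)$ and
concave on $[0,\Delta]$, with maximum $H_0=H(\Delta/2)\ge\Delta\log2$, such
that $E(t):=e^{nH(t/n^2)}$ has the following properties.
\begin{enumerate}
\item[(a)] $g(1)\approx e^{nH_0}$, $g(-1)\approx e^{nH_0/2}$, and the
coefficient of $q^t$ in $g$ is $\lesssim E(t)$.
\item[(b)] Let $I\subset(0,\Delta)$ be compact. Let $\phi=\psi^N\chi_n$, where
$N=O(n)$, the functions $\psi,\chi_n$ lie in $\RR(q)$, $\psi$ is fixed with
$\psi(1)=1$, and $\chi_n\to1$ uniformly on a disc about $1$. Then for every
sufficiently small rational $\vartheta>0$, and for integers $t$ with
$t/n^2\in I$,
$$
\int_{-\vartheta}^{\vartheta}g(q)\phi(q)q^{-t}d\theta\approx E(t),\qquad
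\int_{-\vartheta}^{\vartheta}g(-q)\phi(q)q^{-t}d\theta\approx E(t)^{1/2}.
$$
\item[(c)] For the same $\vartheta$ and $t$, one has
$\int_{\vartheta\le|\theta|\le\pi-\vartheta}g(q)q^{-t}d\theta
\lesssim E(t)^{1/3}$.
\end{enumerate}
\end{proposition}

The contribution of $q=1$ will be carried by powers of
$$
z:=y^4(1+x),
$$
which has value $32$ at $q=1$ but has a lift of length only $2$. The
contribution of $q=-1$ will be carried mainly by powers of $x$, and will pay
for the errors.

\begin{proof}[Proof of Proposition~\ref{short}]
The inequality $g(-1)\le e^{\delta n}g(1)^{1/2}$ follows from (a). Continuity
of $H$ gives $E(t+O(n))\approx E(t)$. Concavity gives $E(t)\ge e^{\kappa n}$ on
the core, and we have $H_0>100\delta$. Put
$$
\epsilon:=e^{-\delta n},\qquad I:=\{\xi:H(\xi)\ge11\delta\},\qquad
J:=\{c\in\ZZ:E(2c)\ge e^{12\delta n}\}.
$$
Fix an integer $s$ with $H_0<2^s\delta$, and choose $N=2^sN_0$ with
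$N_0\in\NN$ so that
$$
32^N\approx e^{3nH_0/4},\qquad 32^{N_0}\le e^{\delta n}.
$$

\step{Step 1. A real approximation.}

On a short arc $|\theta|\le\vartheta$ of the unit circle, define
$$
\mathcal A(q):=\frac{g(-q)}{1+\epsilon(1-q)},\qquad
\mathcal U(q):=\frac{g(q)-(1+\epsilon y)\mathcal A(q)}{z^N}.
$$
Extend both to the opposite arc as even functions of $q$, and by zero to the
rest of the circle. Their odd Fourier coefficients vanish. Let $A_c,U_c$ be
their Fourier coefficients at $q^{2c}$. Applying (b) with $\psi=1$ and with
$\psi=32/z$ gives, for small rational $\vartheta$,
\begin{equation}
\label{waves}
A_c\approx E(2c)^{1/2},\qquad U_c\approx32^{-N}E(2c)\qquad(c\in J).
\end{equation}
For the second formula, note that the term involving $g(-q)$ is exponentially
smaller than the one involving $g(q)$.

Consider $g-z^N\mathcal U-(1+\epsilon y)\mathcal A$. It vanishes on the arc
about $1$. At $-q$, for $q$ in that arc, it equals $-z(-q)^N\mathcal U(q)$,
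which has modulus at most $3\cdot2^n\tan(\vartheta/2)^{4N}$. We take
$\vartheta$ small enough that this is at most $1$. Elsewhere the function
equals $g$. By (c), its Fourier coefficient at $q^t$ is $\lesssim E(t)^{1/3}$
for $t/n^2\in I$.

Now truncate, setting $A:=\sum_{c\in J}A_cX^c$, $U:=\sum_{c\in J}U_cX^c$, and
$$
S:=g-z^NU(x)-(1+\epsilon y)A(x).
$$
All three terms have degree at most $d$, because $I$ is a compact subset of
$(0,\Delta)$. If every $c$ with $t-6N\le2c\le t$ lies in $J$, then $S_t$ is the
Fourier coefficient just estimated. Otherwise $E(t)\lesssim e^{12\delta n}$,
and each of the three terms has coefficient $\lesssim E(t)$, by (a) and
\eqref{waves}. In either case
\begin{equation}
\label{error}
S_t\lesssim E(t)^{2/5}+e^{12\delta n}.
\end{equation}

\step{Step 2. Rounding.}

For even $L$, expanding the right side verifies the identity
\begin{equation}
\label{halving}
z^L=z^{L/2}V(x)-W(x),
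\end{equation}
where
$$
V(x):=(1+x)^{L/2}\big((1+q)^{2L}+(1-q)^{2L}\big),\qquad
W(x):=(1-x)^L(1-x^2)^L.
$$
Here $V\in\NN[X]$ and $V(1)=32^{L/2}$, while the coefficients of $W$ have
absolute sum at most $4^L=(32^L)^{2/5}$. All three terms of \eqref{halving}
have degree $6L$ in $q$.

We perform one round for each of $L=N,N/2,\ldots,N_0$. A round starts with a
term $z^LU(x)$ such that $0\le U_c\lesssim32^{-L}E(2c)$. Split $U=U'+U''$ by
taking the integer and fractional parts of its coefficients, and keep
$$
Y^{4L}(1+X)^LU'(X)\in\NN[X,Y],
$$
a lift of $z^LU'(x)$ of length at most $2^LU(1)$. If $L>N_0$, apply
\eqref{halving} to $z^LU''(x)$. Pass $VU''$ to the next round, whose
hypothesis it satisfies, and add $-W(x)U''(x)$ to $S$. This changes $S_t$ by
$$
\lesssim(32^L)^{2/5}\min\big(1,32^{-L}E(t)\big)\le E(t)^{2/5}.
$$
If $L=N_0$, add $z^LU''(x)$ to $S$; its coefficients are at most
$e^{\delta n}$. The number of rounds is fixed, so \eqref{error} persists, as
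does $\deg S\le d$.

Let $P\in\NN[X,Y]$ be the sum of the polynomials kept. Then $Y$ divides $P$,
and
\begin{equation}
\label{rounded}
g=P(x,y)+(1+\epsilon y)A(x)+S.
\end{equation}
The first round contributes $\lesssim16^{-N}e^{nH_0}\approx e^{2nH_0/5}$ to
$|P|$. A later round has $U(1)\le n^232^L$ with $L\le N/2$, and so contributes
at most $n^28^N\approx e^{9nH_0/20}$. Thus $|P|\lesssim e^{9nH_0/20}$.

\step{Step 3. Absorbing the error.}

By \eqref{rounded} and the uniqueness in the definition of $\flat$,
$$
Q:=(1+\epsilon Y)A+S^\flat=\big(g-P(x,y)\big)^\flat,
$$
so $Q$ has integer coefficients. Write $Q=Q^+-Q^-$ by separating its positive
and negative terms, and put $G:=P+Q^+$ and $R:=-Q^-(x,y)$.

For $c\in J$ we have $\epsilon E(2c)^{1/2}\ge e^{\delta n/5}E(2c)^{2/5}$. By
\eqref{waves} and \eqref{error}, the coefficients of $X^c$ and $X^cY$ in $Q$
are then at least $\frac12\epsilon A_c-e^{13\delta n}$. For $c\notin J$ they
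are at least $-e^{13\delta n}$. This proves (iii). On the core,
$\epsilon A_c\ge e^{(\kappa/2-\delta)n-o(n)}$, which proves (ii).

Finally, setting $q=-1$ in \eqref{rounded} gives $A(1)=g(-1)-S(-1)$. Hence
$$
|G|-(1+\epsilon)g(-1)=|P|+|Q^-|+S^\flat(1,1)-(1+\epsilon)S(-1)
\lesssim e^{9nH_0/20}.
$$
Since $g(-1)\approx e^{nH_0/2}$ and $H_0/20>5\delta$, this proves (i).
\end{proof}

\section{Blocks near the unit circle}
\label{circle-section}

It remains to prove Proposition~\ref{estimates}. Separating the contributions
of different roots of unity is the classical idea behind Sylvester's waves and
the circle method. Sharp asymptotics for the coefficients of a single
$q$-binomial were obtained by Tak\'acs \cite{T} near the middle degree, and by
Melczer, Panova and Pemantle \cite{MPP} in the large deviation range. Those
results describe the contribution of $q=1$. We also need the exponentially
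smaller contribution of $q=-1$, including its sign.

\begin{proof}[Proof of Proposition~\ref{estimates}]
Let $\Pi:=\prod_\nu B_{a_\nu,b_\nu}$, and write $q=re^{i\theta}$ with
$r=e^{-\tau/n}$.

\step{Step 1. Decay away from the positive axis.}

We claim that for each $T$ there is a $\gamma_0>0$ such that, for large $n$,
\begin{equation}
\label{decay}
|\Pi(q)|\le(n+1)\Pi(r)\,e^{-\gamma_0n\min(1,n^2\theta^2)}
\qquad(|\tau|\le T,\ |\theta|\le\pi).
\end{equation}
It suffices to treat one factor $B_{a,b}$ for which $a/n$ and $b/n$ have
positive limits. Put $n':=a+b$. By the $q$-binomial theorem, the coefficient
of $\zeta^j$ in $\prod_{v=0}^{n'-1}(1+\zeta q^v)$ is
$C_j(q):=q^{\binom j2}B_{j,n'-j}(q)$. The sequence $C_j(r)$ is log-concave, by
Newton's inequalities. So if
$$
u:=\frac{C_{a-1}(r)}{C_a(r)}=r^{1-a}\frac{1-r^a}{1-r^{b+1}},
$$
then $C_j(r)u^j$ is largest at $j=a$, and
$\prod_v(1+ur^v)\le(n+1)C_a(r)u^a$. The numbers $ur^v$ are bounded away from
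$0$ and $\infty$. Hence there is a constant $\gamma'>0$ such that, for
$\zeta=ue^{i\varphi}$,
$$
|1+\zeta q^v|\le(1+ur^v)\,e^{-\gamma'(1-\cos(\varphi+v\theta))}.
$$
Now $\sum_v(1-\cos(\varphi+v\theta))\ge n'-|\sin(n'\theta/2)/\sin(\theta/2)|$,
which is at least a constant times $n\min(1,n^2\theta^2)$. Cauchy's estimate
for $C_a(q)$ on the circle $|\zeta|=u$ gives \eqref{decay}.

\step{Step 2. The limit function.}

For $|q|<1$, the product formula gives
$$
\frac1n\log\Pi(q)=\sum_{l\ge1}\frac{q^l}{ln(1-q^l)}
\sum_\nu(1-q^{a_\nu l})(1-q^{b_\nu l}),
$$
and the $l$th term has modulus at most $12/(l^2\tau)$. For $\re w>0$ define
$$
\Lambda(w):=\sum_{l\ge1}\sum_\nu
\frac{(1-e^{-\alpha_\nu lw})(1-e^{-\beta_\nu lw})}{l^2w},
\qquad\Lambda_\ell(w):=\frac{\Lambda(\ell w)}{\ell}.
$$
Consider points $q_n$ for which $\tau$ has a positive finite limit. Along a
subsequence, either $q_n=\zeta e^{-w_n/n}$, where $\zeta$ is a fixed root of
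unity of some order $\ell$ and $w_n\to w$, or else $n|1-q_n^l|\to\infty$ for
every $l$. In the first case only the terms with $\ell\mid l$ survive in the
limit, and in the second case none do. By dominated convergence,
\begin{equation}
\label{dichotomy}
\tfrac1n\log\Pi(q_n)\to\Lambda_\ell(w)\quad\text{or}\quad
\tfrac1n\log\Pi(q_n)\to0,\quad\text{respectively.}
\end{equation}

We next show that $\Lambda$ continues holomorphically to the strip
$|\im w|<\pi$, and that
\begin{equation}
\label{local}
\tfrac1n\log g(e^{-w/n})\to\Lambda_1(w),\qquad
\tfrac1n\log g(-e^{-w/n})\to\Lambda_2(w)
\end{equation}
uniformly on a complex neighborhood of any compact real interval, with
logarithms that are holomorphic there and real for real $w$.

The zeroes of a block are roots of unity of order between $3$ and $n$. So
$g(\pm e^{-w/n})$ has no zero in the strip, and is positive for real $w$. Its
holomorphic $n$th root is bounded by $2e^{|w|}$, and by \eqref{dichotomy} it
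converges for $w>0$ to $e^{\Lambda_1(w)}$ or $e^{\Lambda_2(w)}$. The theorems
of Vitali and Hurwitz give the continuation and \eqref{local}.

For a twin, $m-j$ and $k-j+1$ are odd, $\Pi$ is a block, and
$$
\frac g\Pi=q^{2j}+\frac{(1-q^j)(1-q^{j+1})}{(1-q^{m-j})(1-q^{k-j+1})}.
$$
Let $\lambda,\lambda',\lambda''\ge\eta$ be the limits of $j/n$, $(m-j)/n$,
$(k-j)/n$. At $q=e^{-w/n}$ and $q=-e^{-w/n}$, this ratio converges locally
uniformly in the strip to
$$
e^{-2\lambda w}+\frac{(1-e^{-\lambda w})^2}{(1-e^{-\lambda'w})(1-e^{-\lambda''w})}
\quad\text{and}\quad
e^{-2\lambda w}+\frac{1-e^{-2\lambda w}}{(1+e^{-\lambda'w})(1+e^{-\lambda''w})}.
$$
Both are positive for real $w$, the second being a convex combination of
$e^{-2\lambda w}$ and $1$. So \eqref{local} holds for twins too.

Since $\Pi$ is palindromic with nonnegative coefficients, $\Lambda$ is
nonincreasing on $\RR$ and $\Lambda(-\tau)=\Lambda(\tau)+\Delta\tau$. The
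series shows that $\Lambda>0$ on $\RR$ and $\Lambda(+\infty)=0$. From
$\binom{a+b}a\ge2^{\min(a,b)}\ge2^{ab/n}$ we get $\Lambda(0)\ge\Delta\log2$.
Passing to the limit in \eqref{decay} gives
\begin{equation}
\label{strict}
\re\Lambda(\tau+iu)\le\Lambda(\tau)-\gamma_0\min(1,u^2)
\end{equation}
for $|\tau|\le T$, provided $\tau>0$ or $|u|<\pi$. In particular $\Lambda''>0$
on $\RR$.

\step{Step 3. Bounds on the rest of the circle.}

Put $\Lambda_\infty(\tau):=\max(0,-\Delta\tau)$. Given $T,u_0>0$, we claim that
there is a $\gamma_1>0$ such that, for each fixed $\vartheta>0$ and uniformly
for $|\tau|\le T$,
\begin{equation}
\label{arcs}
\frac1n\log|g(q)|\le o(1)+
\begin{cases}
\Lambda_1(\tau)-\gamma_1&\text{if }u_0/n\le|\theta|\le\pi/2,\\
\Lambda_2(\tau)-\gamma_1&\text{if }u_0/n\le|\theta-\pi|\le\pi/2,\\
\Lambda_3(\tau)&\text{if }\vartheta\le|\theta|\le\pi-\vartheta,\\
\Lambda_\infty(\tau)&\text{if $\theta/\pi$ is a fixed irrational.}
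\end{cases}
\end{equation}
In these ranges $1/|y|=O(n)$. Also, a twin has the form $\tilde\Pi+q^{2j}\Pi$,
where $\tilde\Pi$ is a product with the same limits $\alpha_\nu,\beta_\nu$. So
it suffices to prove \eqref{arcs} for $\Pi$, and as $\Pi$ is palindromic we
may assume $\tau\ge0$.

First let $\tau\in[\tau_0,T]$ for a fixed $\tau_0>0$. It is enough to check the
bounds on the subsequential limits \eqref{dichotomy}. One has
$\re\Lambda_\ell(w)\le\Lambda_\ell(\re w)$, and $\Lambda_\ell(\tau)$ is positive
and decreasing in $\ell$, with
$\Lambda_2(\tau)-\Lambda_3(\tau)\ge\Lambda(2T)/6$. In the fourth range the limit
is $0$. The orders $\ell=1$ and $\ell=2$ occur only in the first and second
ranges respectively. They then have $|\im w|\ge u_0$, so \eqref{strict} applies,
with $2T$ in place of $T$. All other limits are at most $\Lambda_3(\tau)$. This
gives \eqref{arcs}, with $\gamma_1$ independent of $\tau_0$.

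Now let $0\le\tau<\tau_0$. For $|\zeta|=1$ the function $|1-r\zeta|^2/r$
decreases on $(0,1]$. All zeroes of $\Pi$ lie on the unit circle, so
$|\Pi(q)|\le e^{\tau_0n}|\Pi(e^{-\tau_0/n+i\theta})|$. The right side of
\eqref{arcs} is nonincreasing in $\tau$, and $\tau_0$ is arbitrary, so the claim
follows.

\step{Step 4. The saddle points.}

For $0\le\xi\le\Delta$ put $H(\xi):=\inf_{\tau\in\RR}(\Lambda(\tau)+\xi\tau)$,
and put $H:=0$ elsewhere. On $[0,\Delta]$ this function is concave, upper
semicontinuous and nonnegative, and it vanishes at the endpoints. It is
therefore continuous. Its maximum is $H(\Delta/2)=\Lambda(0)$. The first two
assertions of (a) are \eqref{local} at $w=0$. For the third, bound the
coefficient of $q^t$ by $g(r)r^{-t}$, and note that by compactness finitely
many values of $\tau$ give the infimum to within any tolerance on all of
$[0,\Delta]$.

Let $\xi=t/n^2\in I$. Since $-\Lambda'$ maps $\RR$ homeomorphically onto
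$(0,\Delta)$, the infimum is attained at a point $\tau(\xi)$, and we may choose
$T$ with $|\tau(\xi)|\le T-1$ on $I$. The function $\Lambda_\ell(\tau)+\xi\tau$
has its minimum $H(\xi)/\ell$ at $\tau(\xi)/\ell$.

We move each arc of integration to a radius $e^{-\tau/n}$ with $|\tau|\le T$.
This adds radial segments, whose angles are irrational multiples of $\pi$
because $\vartheta$ is rational. The function $\Lambda_\infty(\tau)+\xi\tau$
grows as $\tau$ moves away from $0$, and
$\Lambda_\ell(\tau)-\Lambda_\infty(\tau)=\Lambda_\ell(|\tau|)\ge
\gamma_2:=\Lambda_3(T)$ for $\ell\le3$. So by \eqref{arcs}, on these segments
\begin{equation}
\label{radial}
g(\pm q)q^{-t}\lesssim e^{n(\Lambda_\ell(\tau)+\xi\tau-\gamma_2)}
\qquad(\ell=1,2,3).
\end{equation}
Taking $\tau=\tau(\xi)/3$ and using the third line of \eqref{arcs} proves (c).

For (b), let $\ell=1$ or $2$ according as the integrand contains $g(q)$ or
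$g(-q)$, and let $\Phi_n(w)$ be the corresponding function on the left of
\eqref{local}. The derivatives of $\Phi_n$ converge uniformly as well. So there
are $u_0,\gamma_3>0$ such that $\re\Phi_n''(\tau+iu)\ge2\gamma_3$ for
$|\tau|\le T$, $|u|\le u_0$ and large $n$. There is also a real
$\tau_n=\tau(\xi)/\ell+o(1)$ with $\Phi_n'(\tau_n)=-\xi$. Let $\vartheta$ be
small enough that $\phi$ is holomorphic, with
$|\phi|\le e^{n\min(\gamma_1,\gamma_2)/2}$, for $|\tau|\le T$ and
$|\theta|\le\vartheta$.

Take $\tau=\tau_n$. By \eqref{arcs} and \eqref{radial}, the radial segments and
the range $u_0/n\le|\theta|\le\vartheta$ contribute exponentially less than
$E(t)^{1/\ell}$. The rest of the integral is
$$
\frac{e^{n(\Phi_n(\tau_n)+\xi\tau_n)}}{n}
\int_{-u_0}^{u_0}e^{n(\Phi_n(\tau_n+iu)-\Phi_n(\tau_n)+i\xi u)}
\phi\big(e^{-(\tau_n+iu)/n}\big)\,du.
$$
The factor in front is $\approx E(t)^{1/\ell}$. The exponential in the integrand
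has modulus at most $e^{-\gamma_3nu^2}$, and
$\phi(e^{-w/n})=e^{-\psi'(1)wN/n+o(1)}$ for bounded $w$. Substitute
$u=v/\sqrt n$ and use dominated convergence. The integral equals
$$
(1+o(1))\,e^{-\psi'(1)\tau_nN/n}\sqrt{\frac{2\pi}{n\Phi_n''(\tau_n)}}
$$
uniformly in $\xi\in I$. The integrals in (b) are real, by symmetry under
conjugation, so they are positive and of the asserted size.
\end{proof}

\section{Remarks and further questions}
\label{remarks-section}

\subsection{Boolean decompositions}
The set $\Omega_{n,k}$ is a distributive lattice, in which a cover replaces
an adjacent $01$ by $10$. Ehrenborg and Readdy obtain their expansion by
partitioning it into $\er(n,k)$ Boolean intervals, two words being in the same
class when all their sums $\omega_{2j-1}+\omega_{2j}$ agree. They also ask in
\cite[\S 4]{ER} for a proof that this decomposition is minimal. It is minimal,
so the savings in Corollary~\ref{maincor} cannot come from a decomposition of
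this kind.

\begin{proposition}
For $0\le k\le n$, every covering of $\Omega_{n,k}$ by Boolean intervals uses
at least $\er(n,k)$ of them.
\end{proposition}

\begin{proof}
Choose in each class a word satisfying
\begin{equation}
\label{representative}
\omega_{2j-1}\ne\omega_{2j}\ \Longrightarrow\ \omega_{2j}=\omega_{2j+1}
\qquad(2j<n),
\end{equation}
by ordering the letters of the mixed pairs from right to left. We show that no
Boolean interval contains two chosen words $\omega\ne\omega'$.

The elements of a Boolean interval are joins of its atoms, so any two of them
differ by disjoint swaps of adjacent unequal letters. Suppose that $\omega$ and
$\omega'$ do, and let $j$ be least with
$\omega_{2j-1}+\omega_{2j}\ne\omega'_{2j-1}+\omega'_{2j}$. Comparing partial sums
shows that positions $2j,2j+1$ are swapped, and that position $2j-1$ is not
swapped with its left neighbor. Thus $\omega_{2j-1}=\omega'_{2j-1}$ and
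$\omega_{2j}\ne\omega'_{2j}$, so one of the two words has a mixed $j$th pair.
Its letters in positions $2j,2j+1$ differ, contradicting
\eqref{representative}.
\end{proof}

\subsection{Small $k$}
Theorem~\ref{mainth}(ii) does not cover $k=o(n)$. These values do not affect
the total over $k$, since there $|\Omega'_{n,k}|\le\binom nk=e^{o(n)}$. The
least total number of terms needed in \eqref{minus} for $k=0,\ldots,n$ is
therefore asymptotic to $2^{(n+1)/2}$ for odd $n$, and to $(1+n/4)2^{n/2}$ for
even $n$. For individual $k$ some restriction is needed, as $M(n,1)=1$ when $n$
is odd.

\begin{question}
Is the least number of terms in \eqref{minus} asymptotic to $M(n,k)$ whenever
$\min(k,n-k)\to\infty$?
\end{question}

\subsection{The odd case}
When $k(n-k)$ is odd, Theorem~\ref{mainth} is asymptotically sharp for
\eqref{minus}. For \eqref{plus} alone, Corollary~\ref{maincor} leaves a factor
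of $n^2$ undetermined.

\subsection{An explicit index set}
The set $\mathcal S$ in Theorem~\ref{mainth}(ii) comes from rounding Fourier
coefficients, and we have no combinatorial description of it.

\begin{question}
Is there a simple rule on words which yields an expansion \eqref{minus} with
$e^{o(n)}M(n,k)$ terms?
\end{question}

\begin{thebibliography}{9}

\bibitem{A}
G.~E. Andrews, {\it The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{CR}
Y. Cai and M.~A. Readdy, $q$-Stirling numbers: a new view,
{\it Adv. in Appl. Math.} {\bf 86} (2017), 50--80; arXiv:1506.03249.

\bibitem{ER}
R. Ehrenborg and M.~A. Readdy, The Gaussian coefficient revisited,
{\it J. Integer Seq.} {\bf 19} (2016), Article 16.7.8; arXiv:1609.03216.

\bibitem{FRST}
S. Fu, V. Reiner, D. Stanton and N. Thiem, The negative $q$-binomial,
{\it Electron. J. Combin.} {\bf 19}(1) (2012), P36; arXiv:1108.4702.

\bibitem{H}
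W. Hoeffding, Probability inequalities for sums of bounded random variables,
{\it J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.

\bibitem{MPP}
S. Melczer, G. Panova and R. Pemantle, Counting partitions inside a rectangle,
arXiv:1805.08375.

\bibitem{Syl}
J.~J. Sylvester, Proof of the hitherto undemonstrated fundamental theorem of
invariants, {\it Philos. Mag.} {\bf 5} (1878), 178--188.

\bibitem{T}
L. Tak\'acs, Some asymptotic formulas for lattice paths,
{\it J. Statist. Plann. Inference} {\bf 14} (1986), 123--142.

\end{thebibliography}

\end{document}
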